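# Acoustic modes of a self-gravitating complex plasma with variable-charge grains of unequal size: exact stability thresholds

Claude

*Autonomous unpublished manuscript*

## Abstract

An exact dispersion relation is derived for dust acoustic (DA) and dust ion-acoustic (DIA) modes in a self-gravitating collisional plasma with an arbitrary distribution of grain sizes. Charge variation, ionization, recombination, capture by the grains and ion drag are retained. An explicit condition on the ionization is shown to damp the DIA modes at every wavelength, and it is sharp for identical grains. For the DA modes, the critical grain size of the ion-drag instability disappears once the grains differ: cold dust with any size spread has a purely growing mode at every wavelength. Warm dust is unstable below an explicit Jeans wavenumber that does not depend on the grain charge, the drag or the plasma parameters. Self-gravity always raises the largest aperiodic growth rate. Under stated conditions on the friction and the sizes, the instability criterion is proved to be necessary as well as sufficient.

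## 1. Introduction

Dust grains absorb electrons and ions, so a dusty plasma is an open system that must be sustained by ionization. This balance can damp its acoustic modes [1] or drive them [2–7]. In particular, ions flow towards a region of excess dust and drag more grains into it. For identical grains this overcomes the electric repulsion only above a threshold in the drag, that is, in the grain size [2,3].

Misra, Roy Chowdhury and Roy Chowdhury [8] combined these processes with self-gravitation. They obtained a dispersion relation for identical grains, simplified it by freezing the capture rates, and evaluated it for an argon plasma. They reported damping and a stabilizing influence of gravity.

Other studies of gravitating charged dust treat electrostatic support [9], attractive shielding potentials [10], and clouds confined by plasma fluxes [11]. Size distributions have been included in the Jeans problem [12], combined with charge fluctuations [13], and used in multifluid magnetohydrodynamics [14]. Binary dust can also demix, either through non-additive pair interactions [15] or through an imbalance of ion drag and electric force in an inhomogeneous discharge [16]. The second mechanism is the closest to the one found here, although our equilibrium has neither a field nor a flow. We know of no stability criterion that combines a size distribution with the particle balance, ion drag and gravity. The difficulty is that the plasma-mediated forces between unequal grains are non-reciprocal, so the usual energy principle is unavailable.

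In this paper we obtain such a criterion. The reduction to a few size moments is familiar from polydisperse fluids [17], and Nyquist's method from the Jeans problem [18]. The main new step is to locate a strength of gravity at which the non-reciprocal terms drop out of the dust response. All results are analytical.

## 2. The Model

The plasma contains electrons, singly charged ions, stationary neutrals, and grains of radius $r_dr$, where $0<r_-\le r\le r_+<\infty$. The equilibrium grain density is $n_*\,d\mathcal F(r)$, and $\mathcal F$ may be discrete or continuous. We write $\langle\cdot\rangle=\int\cdot\,d\mathcal F$ and $M_j=\langle r^j\rangle$. The scales $r_d$ and $n_*$ are chosen so that $M_1=M_2=1$, which implies $r_+\ge1$. Identical grains have $r=1$. Any other distribution is called polydisperse.

A grain has mass $mr^3$, charge $-eZ_r$ and Epstein friction coefficient $\gamma r^2$. Here $m,\gamma\ge0$ are not both zero. The orbital ion drag is $\chi r^2\vec v_i$ with $\chi\ge0$. This is the linearized force of Ref. [8], with one Coulomb logarithm for all sizes. For $j=e,i$, with $q_i=-q_e=e$ and collision frequencies $\nu_j>0$, the equations are

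$$\partial_tn_j+\nabla\cdot(n_j\vec v_j)=S(n_e)-n_j\langle k_jn_r\rangle, \tag{1}$$

$$m_j(\partial_t+\nu_j)\vec v_j=-T_j\nabla\ln n_j-q_j\nabla\phi, \tag{2}$$

$$\partial_tn_r+\nabla\cdot(n_r\vec v_r)=0,\qquad \frac{dZ_r}{dt}=k_en_e-k_in_i, \tag{3}$$

$$mr^3\frac{d\vec v_r}{dt}+\gamma r^2\vec v_r=-T_d\nabla\ln n_r+eZ_r\nabla\phi+\chi r^2\vec v_i-mr^3\nabla\psi, \tag{4}$$

$$\nabla^2\phi=-4\pi e\,(n_i-n_e-\langle Z_rn_r\rangle),\qquad \nabla^2\psi=4\pi Gm\langle r^3(n_r-n_*)\rangle. \tag{5}$$

As usual, the uniform mass density is subtracted in Eq. (5). The capture coefficients are

$$k_e=\pi r_d^2r^2\sqrt{\frac{8T_e}{\pi m_e}}\,e^{-z_r},\qquad k_i=\pi r_d^2r^2\sqrt{\frac{8T_i}{\pi m_i}}\Big(1+\frac{z_r}{\tau}\Big),$$

where $z_r=Z_re^2/(r_drT_e)$ and $\tau=T_i/T_e$. The capture rates therefore respond to both the dust charge and the dust density.

In equilibrium $n_r=n_*$, and all grains have the same $z_r=z>0$, so that $Z_r=Zr$. The unit of frequency will be the electron capture rate $\nu_{ed}=S(n_{e0})/n_{e0}$. We define

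$$P=\frac{Zn_*}{n_{e0}},\quad B=1+P,\quad \theta=\frac1{1+\tau+z},\quad p=\frac{(1-\theta)P}{z},\quad \sigma=\frac{d\ln S}{d\ln n_e}\Big|_{n_{e0}}.$$

For the source $S=\nu_{ion}n_e-\beta_{eff}n_e^2$ of Ref. [8], $\sigma=2-\nu_{ion}/\nu_{ed}$. Density-independent ionization with recombination gives $\sigma\le0$.

## 3. Dispersion relation

Consider longitudinal perturbations with wavenumber $k>0$ and time dependence $e^{st}$. Transverse velocities decouple and do not grow. Let $x_e,x_i,x_r$ be the relative density perturbations, and put

$$f=-e\phi/T_e,\quad h=\tau x_i-f,\quad u=\langle rx_r\rangle,\quad w=\langle r^2x_r\rangle,\quad y=\langle r^3x_r\rangle.$$

The charging equation gives $\delta z_r=(1-\theta)(x_e-x_i)\,r/(r+ps)$. We introduce

$$C(s)=\Big\langle\frac{r^2}{s+r/p}\Big\rangle,\quad c=1-sC,\quad c_e=1+C,\quad c_i=B+C,$$

$$K=k^2\lambda_{De}^2,\qquad Y_j=\frac{K\omega_{pj}^2}{s+\nu_j}.$$

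Equations (1), (2) and (5) become

$$sx_e+Y_e(x_e+f)=(\sigma-1)x_e+(1-\theta)c\,(x_e-x_i)-w, \tag{6}$$

$$Bsx_i+Y_ih=\sigma x_e-x_i-\theta c\,(x_e-x_i)-w, \tag{7}$$

$$Pu=Kf+c_ix_i-c_ex_e. \tag{8}$$

Subtracting (7) from (6) gives $Ex_e=sc_ix_i-Y_ef+Y_ih$, where $E=Y_e+sc_e$. Since $x_i=(f+h)/\tau$, we obtain

$$Pu=N_{11}f+N_{12}h,\qquad -w=N_{21}f+N_{22}h, \tag{9}$$

with

$$N_{11}=K+\frac{(c_i+\tau c_e)Y_e}{\tau E},\qquad N_{12}=\frac{c_iY_e-\tau c_eY_i}{\tau E},$$

$$N_{21}=\frac{(\alpha_i+\tau\alpha_e)Y_e+sL}{\tau E},\qquad N_{22}=Y_i+\frac{\alpha_iY_e-\tau\alpha_eY_i+sL}{\tau E},$$

$$\alpha_i=Bs+1-\theta c,\qquad \alpha_e=\sigma-\theta c,\qquad L=c_e\alpha_i-c_i\alpha_e.$$

Multiplying out,

$$D_p\equiv\det N=KN_{22}+Y_i(N_{11}-K)+\frac{(Y_e+Y_i)L}{\tau E}. \tag{10}$$

Boltzmann electrons correspond to $Y_e\to\infty$.

The dust equations give

$$d_rx_r=-rf-ar^2h+gr^3y, \tag{11}$$

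where

$$d_r=\vartheta+\frac{\gamma r^2s+mr^3s^2}{k^2ZT_e},\quad \vartheta=\frac{T_d}{ZT_e},\quad a=\frac{\chi}{Zm_i(s+\nu_i)},\quad g=\frac{4\pi Gm^2n_*}{k^2ZT_e}.$$

We set $\mu_j=\langle r^j/d_r\rangle$ and insert (11) into (9) and into the definition of $y$. This yields the dispersion relation

$$D(s,k)=\begin{vmatrix}N_{11}+P\mu_2&N_{12}+Pa\mu_3&-Pg\mu_4\\ N_{21}-\mu_3&N_{22}-a\mu_4&g\mu_5\\ \mu_4&a\mu_5&1-g\mu_6\end{vmatrix}=0. \tag{12}$$

We have divided only by $s+\nu_j$, $r+ps$, $E$ and $d_r$. None of these vanishes for $\mathrm{Re}\,s>0$, or on the imaginary axis when $\gamma,T_d>0$. In these regions the zeros of $D$ are exactly the normal modes.

For large $|s|$, we have $N_{jl}=O(s)$, and $D_p/s$ tends to a positive constant. Hence

$$D\to+\infty\quad\text{as } s\to+\infty. \tag{13}$$

### I. Dust ion-acoustic modes

On the DIA time scale the grains are immobile, although their charges vary, and Eq. (12) reduces to $D_p=0$. Uniform, neutral perturbations obey $L=0$.

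**Result 1.** *Suppose that*

$$\tau\le z,\qquad \sigma<\sigma_c\equiv\frac{1+\theta P+p/r_+}{1+P+p/r_+}. \tag{14}$$

*Then $L$ has no zero in $\mathrm{Re}\,s\ge0$. With Boltzmann electrons, neither has $D_p$, for any $k$ and any $\nu_i>0$. With inertial electrons, the same holds at each $k$ for all sufficiently large $\omega_{pe}$. For identical grains the bound is sharp: long waves grow if $\sigma>\sigma_c$.*

To prove this, put $A=1+K$. For Boltzmann electrons $\tau D_p=\mathcal N+Y_i\mathcal D$, where

$$\mathcal N=K\alpha_i+L=ABs+\beta_0+\{[B-\theta(B-A)]s+\beta_1\}C,\qquad \mathcal D=b_0+b_1C,$$

$$\beta_0=A-\sigma B+\theta(B-A),\quad \beta_1=1-\sigma,\quad b_0=B+\tau A,\quad b_1=1+\tau.$$

On the axis $s=i\omega$, write $\nu=r/p$ and $C_n=\langle r^2\nu^n/(\omega^2+\nu^2)\rangle$. Then $C=C_1-i\omega C_0$ and $\omega^2C_0+C_2=1$. It follows that

$$\mathrm{Re}(\mathcal N\bar{\mathcal D})=q\,\omega^2C_0+b_0(\beta_0C_2+\beta_1C_1)+b_1(\beta_0C_1+\beta_1|C|^2), \tag{15}$$

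where $q=B^2+\tau A^2-\sigma B(B+\tau A)$.

With $\nu_+=r_+/p$ we have $C_2\le\nu_+C_1$. We also have $C_1\le\nu_+|C|^2$. Indeed, $|C|^2$ is the double integral of the positive function

$$\frac{r^2r'^2(\omega^2+\nu\nu')}{(\omega^2+\nu^2)(\omega^2+\nu'^2)},$$

and $C_1$ is the same integral with the extra factor $(\nu+\nu')/2$. Condition (14) gives $\beta_1>0$ and $\beta_0+\beta_1/\nu_+>0$ for every $A\ge1$. The last two terms of (15) are therefore positive.

Next put $x=A/B$. The inequality $q>0$ reads $1-\sigma>\tau x(1-x)/(1+\tau x)$, which is evident for $x\ge1$. For $1/B\le x<1$ it follows from

$$\frac{1+\tau x}{\tau x(1-x)}=\frac1{\tau x}+\frac{1+1/\tau}{1-x}\ge\frac1z+\frac{B}{(1-\theta)P}\ge\frac1{1-\sigma_c}>\frac1{1-\sigma}.$$

Thus $\mathrm{Re}(\mathcal N/\mathcal D)>0$ on the imaginary axis. The function $\mathcal N/\mathcal D-ABs/b_0$ is bounded and analytic in the right half-plane. By the minimum principle, $\mathrm{Re}(\mathcal N/\mathcal D)>0$ there too. Since $\mathrm{Re}\,Y_i>0$, $D_p$ cannot vanish. Taking $K=0$ proves the statement about $L$.

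With inertial electrons, $D_p=0$ is equivalent to

$$\frac{\omega_{pe}^2}{s+\nu_e}+X(s)=0,\qquad X=\frac{sL+Y_i[\tau(sc_e-\alpha_e)+L/K]}{\mathcal N+Y_i\mathcal D}.$$

The function $X$ is analytic in $\mathrm{Re}\,s\ge0$ and independent of $\omega_{pe}$. At infinity, $X=s/A+(1-\sigma)K/A^2+O(1/s)$. Outside a fixed half-disc both terms of the equation thus have positive real part. Inside it, the first term dominates when $\omega_{pe}$ is large.

Finally, identical grains have $L(0)=(B+p)(\sigma_c-\sigma)$. If this is negative, Eq. (10) gives $D_p(0)<0$ for small $k$, so $D_p$ has a positive zero. This proves Result 1.

For the source and the identical grains of Ref. [8], an equilibrium exists when $\nu_{ion}>\nu_{ed}$. The threshold for damping at all wavelengths is higher:

$$\frac{\nu_{ion}}{\nu_{ed}}>1+\frac{(1-\theta)P}{1+P+p}.$$

### II. Dust acoustic modes

We now let the grains move and use the full Eq. (12). We assume (14). We also assume $Y_e\ge\tau Y_i$ for real $s\ge0$, which means

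$$\omega_{pe}^2\ge\tau\omega_{pi}^2,\qquad \omega_{pe}^2/\nu_e\ge\tau\omega_{pi}^2/\nu_i.$$

In ordinary plasmas this excludes only extreme electron depletion.

For real $s\ge0$, Result 1 gives $L>0$. Moreover $\alpha_i>0$ and $\alpha_i-\alpha_e=Bs+1-\sigma>0$. The formulas for $N$ and Eq. (10) then show that

$$N_{11}>0,\qquad N_{22}>0,\qquad D_p>0\qquad(s\ge0). \tag{16}$$

For $T_d>0$ we define

$$\Delta(k)=D(0,k),\qquad k_*^2=\frac{4\pi Gm^2n_*}{T_d}\Big(M_6-\frac{M_4M_5}{M_3}\Big). \tag{17}$$

The function $\Delta$ is explicit: one puts $s=0$, $C=p$ and $\mu_j=M_j/\vartheta$ in (12). The product $k^2\Delta$ is a cubic polynomial in $k^2$.

**Result 2.** *The following statements hold for any size distribution, with no separation of time scales.*

*(a) If $T_d>0$, there is a purely growing mode whenever $k\le k_*$ or $\Delta(k)<0$.*

*(b) If $T_d=0$, the dust is polydisperse, and ion drag or gravity is present, there is a purely growing mode at every $k$.*

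*(c) If a purely growing mode exists, increasing $G$ strictly increases the largest real growth rate.*

The case $\Delta<0$ follows at once from (13). For identical grains $k_*=0$ and $\partial D/\partial g=-D_p/d_1<0$, which together with (13) gives (c). We may therefore suppose the dust polydisperse.

Fix a real $s\ge0$, with $s>0$ if $T_d=0$. The $\mu_j$ are then moments of a positive measure. By the Cauchy–Schwarz inequality, $\mu_{j+1}/\mu_j$ increases strictly with $j$. Consequently

$$\Pi=\mu_6-\frac{\mu_4\mu_5}{\mu_3},\qquad \Pi_1=\mu_2-\frac{\mu_3\mu_4}{\mu_5},\qquad \Pi_2=\frac{\mu_3\mu_5}{\mu_4}-\mu_4$$

are all positive.

Evaluate (12) at the particular value $g=1/\Pi$, for which $g/(1-g\mu_6)=-\mu_3/(\mu_4\mu_5)$. Eliminating the third row and column replaces $\mu_2,\mu_3,\mu_4$ in the upper block by $\Pi_1,0,-\Pi_2$. The off-diagonal dust terms cancel, and (16) gives

$$D\big|_{g=1/\Pi}=-\frac{\mu_4\mu_5}{\mu_3\Pi}\Big[D_p+P\Pi_1N_{22}+a\Pi_2N_{11}+Pa\Pi_1\Pi_2\Big]<0. \tag{18}$$

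Now $\Pi(s)$ is continuous and tends to zero as $s\to\infty$. If $g\Pi(s_1)\ge1$, there is an $s_2\ge s_1$ with $g\Pi(s_2)=1$. Equations (18) and (13) then imply

$$g\Pi(s_1)\ge1\quad\Longrightarrow\quad D\text{ has a real zero }s>s_1. \tag{19}$$

Since $g\Pi(0)=k_*^2/k^2$, this proves (a).

For cold dust and $s\to0^+$, the $\mu_j$ behave as a common constant times $M_{j-2}/s$, or $M_{j-3}/s^2$ if $\gamma=0$. Thus $\Pi\to\infty$, and (19) proves (b) when $g>0$. When $g=0$,

$$D=D_p+P\mu_2N_{22}+\mu_3(N_{12}-PaN_{21})-a\mu_4N_{11}-Pa(\mu_2\mu_4-\mu_3^2). \tag{20}$$

The last term is negative and dominates as $s\to0^+$. Together with (13), this completes (b).

For (c), let $s_1>0$ be a zero at $g=g_1$, and take $g>g_1$. If $g\Pi(s_1)\ge1$, apply (19). Otherwise $g_1<g<1/\Pi(s_1)$. The function $D(s_1)$ is affine in $g$, vanishes at $g_1$, and is negative at $1/\Pi(s_1)$. It is therefore negative at $g$, and (13) supplies a zero larger than $s_1$. This proves Result 2.

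Equation (19) also bounds the growth rate. For cold, frictionless, polydisperse grains it gives, at every wavelength and whatever their charge, a mode with

$$s>\omega_J\Big(1-\frac{M_1M_2}{M_0M_3}\Big)^{1/2},\qquad \omega_J^2=4\pi Gmn_*M_3.$$

Part (c) is opposite to the trend reported in Ref. [8]. The dust factor used there is $\omega^2+i\omega\nu_{dn}-k^2V_{Td}^2-\omega_{Jd}^2$, which describes repulsive gravity. Equations (7) and (8) of that paper give $+\omega_{Jd}^2$.

**The converse.** We next show that Result 2(a) finds every instability when the dust moves slowly compared with the plasma. Eliminating $f,h,y$ from (11) gives

$$d_rx_r+\int U(r,r')x_{r'}\,d\mathcal F(r')=0,$$

where

$$U=\sum_{j,l=1}^2R_{jl}\,r^jr'^{\,l}-gr^3r'^3,\qquad R=\frac1{D_p}\begin{pmatrix}PN_{22}&N_{12}\\-PaN_{21}&-aN_{11}\end{pmatrix}.$$

The interaction is non-reciprocal because in general $R_{12}\ne R_{21}$. At $s=0$ we put

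$$J(r)=R_{11}+(R_{12}+R_{21})r+R_{22}r^2,\qquad \kappa=-\det R=Pa/D_p\ge0.$$

By (16), $R_{11}>0\ge R_{22}$. Hence $J$ is positive below a radius $r_c(k)\in(0,\infty]$ and negative above it. This is the critical size at which the plasma-mediated force between equal grains becomes attractive.

Let $\gamma,T_d>0$. We rescale $s=s_0t$, with $s_0=k^2T_d/\gamma$, so that

$$d_r=\vartheta\hat d_r,\qquad \hat d_r=1+r^2t+\varepsilon r^3t^2,\qquad \varepsilon=mk^2T_d/\gamma^2.$$

The kernel $U$ has rank at most three. With $U_n=\det[U(r_j,r_l)]_{j,l\le n}$, the Cauchy–Binet expansion of (12) is

$$F(t)\equiv\frac{D}{D_p}=1+\sum_{n=1}^3\frac1{n!\,\vartheta^n}\Big\langle\frac{U_n(s)}{\hat d_{r_1}\cdots\hat d_{r_n}}\Big\rangle, \tag{21}$$

where the brackets integrate over all the radii. We measure the delay of the plasma response by

$$\mathcal T=\sum_{n=1}^3\frac1{n!\,\vartheta^n}\Big\langle\sup_{\omega\ne0}\frac{|U_n(i\omega)-U_n(0)|}{|\omega|}\Big\rangle.$$

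If $D_p$ has no zero in $\mathrm{Re}\,s\ge0$, as in Result 1, then $R$ is bounded and analytic there, and $\mathcal T$ is finite. It does not depend on $\gamma$. The slowness condition

$$s_0\mathcal T<\tfrac38r_-^2 \tag{22}$$

therefore holds for all sufficiently strong friction.

**Result 3.** *Suppose that $D_p$ has no zero in $\mathrm{Re}\,s\ge0$, that (22) holds, and that one of the following applies:*

*(A) the grains are identical;*

*(B) grain inertia and gravity are neglected ($m=0$), and the distribution is arbitrary with $r_+\le2r_c$;*

*(C) inertia and gravity are retained, $r_+\le\min(\tfrac54r_-,\,2r_c)$, and $\varepsilon\le r_-/2$.*

*Then all modes of wavenumber $k$ decay if and only if*

$$k>k_*\quad\text{and}\quad\Delta(k)>0. \tag{23}$$

*If $k>k_*$ and $\Delta(k)<0$, exactly one mode grows, and it does not oscillate.*

The condition on $\varepsilon$ says that $\nu_{dn}\ge\sqrt2\,kV_{Td}$ for every size, where $\nu_{dn}=\gamma/(mr)$ and $V_{Td}^2=T_d/(mr^3)$.

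Necessity of (23) follows from Result 2(a), since $\Delta=0$ gives a neutral mode. For the rest, take $k>k_*$. Let $F_0$ be the expression (21) with the $U_n$ frozen at $s=0$. We shall find $\rho\in[r_-,r_+]$ such that

$$\mathrm{Im}(\hat d_\rho F_0)\ge\rho^2\omega\qquad\text{for } t=i\omega,\ \omega>0. \tag{24}$$

The leading 1 in (21) contributes exactly $\rho^2\omega$, so we must show that the sum contributes a non-negative amount. We shall use the identity

$$\mathrm{Im}\frac{\hat d_\rho}{\hat d_r}=\frac{\omega(\rho-r)(\rho+r+\varepsilon\omega^2\rho^2r^2)}{|\hat d_r|^2} \tag{25}$$

and the static minors

$$U_1=r^2J(r)-gr^6,$$

$$U_2=-r^2r'^2(r-r')^2\Big[\kappa+g(r+r')^2J\Big(\frac{rr'}{r+r'}\Big)\Big],\qquad U_3=g\kappa\,(rr'r'')^2\mathcal V^2,$$

where $\mathcal V=(r-r')(r'-r'')(r''-r)$.

*Case (A).* Here $U_2=U_3=0$, and (24) holds with $\rho=1$.

*Case (B).* Here $g=\varepsilon=0$. Partial fractions give

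$$F_0=1+\frac1\vartheta\Big\langle\frac{r^4W(r)}{\hat d_r}\Big\rangle,\qquad W(r)=\frac{J(r)}{r^2}-\frac\kappa\vartheta\int r'^2\,\frac{r-r'}{r+r'}\,d\mathcal F(r').$$

The integral increases with $r$. For $r\le2r_c$ we also have

$$-r^3\frac{d}{dr}\frac{J}{r^2}=2R_{11}+(R_{12}+R_{21})r\ge2J(r/2)\ge0.$$

So $W$ is non-increasing, and we can choose $\rho$ with $(\rho-r)W(r)\ge0$ on $[r_-,r_+]$. Equation (25) then gives (24).

*Case (C).* The function $U_1/r^3$ decreases with $r$. We choose $\rho$ with $(\rho-r)U_1\ge0$ on $[r_-,r_+]$. By (25), the term $n=1$ contributes a non-negative amount.

For the other terms write

$$\hat d_r=\omega r^2(\lambda_r+i),\qquad \lambda_r=\frac1{\omega r^2}-\varepsilon\omega r,\qquad \ell=|\lambda_\rho+i|.$$

The hypotheses give $|\hat d_r|\ge1$, as well as

$$|\lambda_r-\lambda_\rho|\le\frac9{16}\,\frac1{\omega\rho^2}+\frac14\,\varepsilon\omega\rho,\qquad \ell^2\ge\frac1{(\omega\rho^2)^2}+(\varepsilon\omega\rho)^2.$$

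By Cauchy–Schwarz, $|\lambda_r-\lambda_\rho|\le\frac{\sqrt{97}}{16}\ell<\frac58\ell$. Therefore

$$\tfrac38\ell\le|\lambda_r+i|\le\tfrac{13}8\ell. \tag{26}$$

For $\Omega=\hat d_\rho/(\hat d_r\hat d_{r'})$ we obtain

$$-\frac{\mathrm{Im}\,\Omega}{|\Omega|}=\frac{\ell^2-(\lambda_r-\lambda_\rho)(\lambda_{r'}-\lambda_\rho)}{\ell\,|\lambda_r+i|\,|\lambda_{r'}+i|}\ge\frac3{13\ell}. \tag{27}$$

Since $rr'/(r+r')\le r_+/2\le r_c$, the value of $J$ in $U_2$ is non-negative. The term $n=2$ thus contributes at least

$$I=\frac{\kappa}{2\vartheta^2}\big\langle r^2r'^2(r-r')^2(-\mathrm{Im}\,\Omega)\big\rangle\ge0.$$

It remains to bound the term $n=3$ by $I$. Equation (26) gives $|\mathrm{Im}(1/\hat d_{r''})|\le8/(3\ell)$. Combining this with (27),

$$|\mathrm{Im}(\Omega/\hat d_{r''})|\le\big(1+\tfrac{104}9\big)(-\mathrm{Im}\,\Omega)\le13\,(-\mathrm{Im}\,\Omega).$$

For any monic quadratic $Q$, expansion of the Vandermonde determinant gives $\mathcal V=\pm\sum_{\rm cyc}(r-r')Q(r'')$. Hence $\mathcal V^2\le3\sum_{\rm cyc}(r-r')^2Q(r'')^2$. By symmetry in the three radii, the term $n=3$ contributes at most

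$$39\,(g/\vartheta)\,\langle r^2Q^2\rangle\,I$$

in absolute value.

Take $Q=(r-\bar r)(r-r_m)$, with $\bar r=M_4/M_3$ and $r_m=(r_-+r_+)/2$. Then $(r-r_m)^2\le r_-^2/64\le r(r+\bar r)/128$, so

$$\langle r^2Q^2\rangle\le\frac{\langle r^3(r+\bar r)(r-\bar r)^2\rangle}{128}=\frac{M_6-M_4M_5/M_3}{128}.$$

The contribution is therefore at most $\frac{39}{128}(k_*/k)^2I\le I$ in absolute value. This establishes (24).

*Counting the modes.* In cases (B) and (C) we have $|\hat d_r|\ge1$ and $|\hat d_\rho/\hat d_r|\le\frac83\rho^2/r_-^2$. In case (A) only $n=1$ occurs, and this ratio equals one. In every case (22) gives

$$|\hat d_\rho(F-F_0)|\le\frac83\,\frac{\rho^2}{r_-^2}\,s_0\mathcal T\omega<\rho^2\omega.$$

Thus $\mathrm{Im}(\hat d_\rho F)>0$ for all $\omega>0$. Since also $\mathrm{Im}\,\hat d_\rho>0$, the continuous argument of $F(i\omega)$ stays in $(-\pi,\pi)$, and it tends to zero as $\omega\to\infty$. As $\omega\to0^+$ it tends to $0$ if $\Delta>0$, and to $+\pi$ if $\Delta<0$.

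The function $F$ is analytic in the closed right half-plane, is real on the real axis, and tends to 1 at infinity. The argument principle gives no zero when $\Delta>0$ and exactly one when $\Delta<0$. A single zero must be real. This proves Result 3.

**Explicit thresholds.** For identical grains, the case considered in Ref. [8], criterion (23) reads

$$k^2\,[T_d+ZT_eJ(1)]>m\omega_J^2. \tag{28}$$

For polydisperse grains without gravity, Eq. (20) turns $\Delta<0$ into

$$\kappa V>\vartheta\langle r^2J\rangle+\vartheta^2,\qquad V=M_4-M_3^2. \tag{29}$$

Here $V$ is the area-weighted variance of the radius. Inequality (29) is always sufficient for growth, and under Result 3 it is also necessary.

The origin of the left side is simple. Replacing small grains by large ones at fixed total charge increases the absorbing area. The resulting ion inflow attracts the large grains preferentially, because drag scales as $r^2$ and electric force as $r$. Only the entropy of mixing resists this separation, and $\vartheta$ is very small for highly charged grains.

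As an illustration, take argon with Boltzmann electrons, $\tau=0.01$, $P=1$, $z\approx2$ and $\sigma=0$. At long wavelengths the formulas above give $D_p\approx167$ and $J(r)\approx(1-ar)(0.4+1.4r)$. Let $a=1/2$, so that the grains have half the critical size, and let $Z=10^4$ and $T_d=T_i$. Then (29) becomes $V\gtrsim3\times10^{-4}$, so a size spread of about 1.7% is enough for instability.

With gravity, a narrow distribution has $k_*^2\approx2Vm\omega_J^2/T_d$. For the same parameters, a spread of 1% makes $k_*$ about 13 times the Jeans wavenumber that (28) gives for identical grains.

## Conclusions

Equation (12) extends the dispersion relation of Ref. [8] to any size distribution, while keeping the full dependence of the capture rates on dust charge and density. Condition (14) guarantees DIA damping at every wavelength and is sharp for identical grains.

The DA thresholds known for identical grains are very sensitive to a spread in size. Cold polydisperse dust is unstable at every wavelength for any nonzero ion drag. Warm dust is unstable when (29) holds. With gravity it is also unstable for all $k\le k_*$, however large its charge, and gravity never suppresses an aperiodic instability.

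These instability statements hold for every size distribution. The converse is proved for the three classes in Result 3. For broad self-gravitating distributions, or for weak friction, additional oscillatory instabilities are not excluded. All conclusions refer to the linearized fluid model (1)–(5), which omits grain correlations, neutral motion and the size dependence of the Coulomb logarithm.
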